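# Modulational instability can create any energy profile in Fermi-Pasta-Ulam lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear stage of the modulational instability of the zone-boundary mode in one and higher-dimensional Fermi-Pasta-Ulam (FPU) lattices. The amplitude is small but fixed while the side $N$ of the lattice tends to infinity. We prove that a perturbation of size $N^{-M}$, with $M$ arbitrary, can turn the mode in a time $O(N\log N)$ into a state with any prescribed profile of the local energy. In dimension two and higher, the profile is repeated on a fixed array of rectangular cells. In particular, the instability can gather almost all of the energy on an arbitrarily small fraction of the sites. The result concerns exact solutions of the lattice, and uses neither the rotating wave nor the nonlinear Schrödinger approximation.

## 1 Introduction

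The 1955 experiment of Fermi, Pasta and Ulam [1] followed the energy of a long wave in an anharmonic chain. Zabusky and Deem [2] later started from the other end of the spectrum, the zone boundary. This second question is now known as the *Anti-FPU problem* [3].

Its linear stage is well understood. Budinsky and Bountis [4], Flach [5] and Poggi and Ruffo [6] found that the zone-boundary mode of the chain is unstable above an energy of order $1/N$; see also Chechin and Ryabov [7]. Dauxois, Khomeriki and Ruffo [3] treated higher nonlinearities and dimensions in the rotating wave approximation. For the $\beta$-model in dimension $d$ they obtained the critical amplitude $a_c\simeq\pi/(\sqrt{6d}\,N)$. Any fixed amplitude is therefore linearly unstable on a large lattice.

What follows the linear stage is known mainly from simulations and formal continuum limits. Cretegny et al. [8] saw the energy collect into chaotic breathers, Kosevich and Lepri [9] studied this process with envelope equations, and Ref. [3] reports similar localization in two dimensions.

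Bambusi, Carati and Ponno [10] and Schneider [11] justified the nonlinear Schrödinger equation for FPU chains. Through its exact solutions [12], that equation describes nonlinear growth and recurrence. These approximations hold as the amplitude $a$ tends to zero, for times of order $a^{-2}$. At fixed $a$ they do not reach the times needed to move energy across a large lattice. The recent survey [13] stresses how little is proved at fixed energy per particle.

Such times belong to the modulation theory of Whitham and Luke [14], developed for chains by Dreyer, Herrmann and Mielke [15] and validated spectrally by Kabil and Rodrigues [16]. The nonlinear validity theorems of Refs. [17,18] concern Schrödinger equations, and require either analytic or Gevrey data and short macroscopic times, or hyperbolic modulation equations. Near the zone boundary the modulation equations are elliptic, and errors can be amplified by a factor $e^{cN}$.

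Here we pass from the linear instability of Ref. [3] to its nonlinear outcome, at fixed amplitude and for $N\to\infty$. We show that every energy profile is a possible outcome, which proves in particular that the instability can localize the energy in every dimension. We know of no published result of this kind.

Several ideas are borrowed. Trubnikov and Zhdanov [19] described instabilities by solutions of elliptic gas equations that emerge from a uniform state at time $-\infty$. Prescribing the final density gives the planning problem of mean field games [20], solved in one dimension by Mimikos-Stamatopoulos and Muñoz [21]. Our passage to higher dimensions follows the Knothe rearrangement, as in Ref. [22]. Avoiding resonances by moving a parameter is familiar from Malchiodi and Montenegro [23] and from Lafontaine, Spence and Wunsch [24]. The main new step is a monotonicity estimate that makes this possible for the FPU lattice.

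Section 2 states the result and constructs approximate solutions, first in one and then in higher dimensions. Section 3 corrects them to exact solutions and derives the localization of energy. Section 4 lists what remains open.

## 2 Modulational Instability

Let $N$ be even and $n\in(\mathbb Z/N\mathbb Z)^d$. The equations of motion are

$$\ddot u_n=\sum_{|e|=1}V'(u_{n+e}-u_n),\qquad V(r)=\frac{r^2}{2}+\frac{r^{2\ell+2}}{2\ell+2},\tag{1}$$

where $\ell$ is a positive integer and $\ell=1$ is the $\beta$-model. The local energy is

$$E_n=\tfrac12\dot u_n^2+\tfrac12\sum_{|e|=1}V(u_{n+e}-u_n).\tag{2}$$

Write $(-1)^n=(-1)^{n_1+\dots+n_d}$. The zone-boundary mode of amplitude $a$ starts at rest from $u_n=(-1)^na$, and has energy per site $\bar E=dV(2a)$.

**Theorem.** *Fix $d,\ell\ge1$, $\delta>0$, and a continuous function $R\ge0$ of mean one on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. There are positive integers $k_1=1,k_2,\dots,k_d$ and $a_0>0$ with the following property. For every $a\in(0,a_0]$ and $M\ge1$ there are $C,c>0$ such that, for all sufficiently large even $N$, Eq. (1) has a solution with*

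$$|u_n(0)-(-1)^na|+|\dot u_n(0)|\le N^{-M}\quad\text{for all }n,\tag{3}$$

*and there is a time $0\le t_*\le CN\log N$ such that*

$$\left|\frac{E_n(t)}{\bar E}-R\Big(\frac{2\pi k_1n_1}{N},\dots,\frac{2\pi k_dn_d}{N}\Big)\right|\le\delta\quad\text{for all }n\text{ and }t_*\le t\le t_*+cN.\tag{4}$$

By approximation, we may assume that $R$ is smooth and positive.

The energy density $\rho$ and the slow phase $\phi$ of our solution will be close to a solution of

$$\rho_T+\nabla\cdot(\rho\nabla\phi)=0,\qquad\rho^\ell=\phi_T+\tfrac12|\nabla\phi|^2\tag{5}$$

on the half-cylinder $T\le0$, $X\in\mathbb T^d$. With $\partial=(\partial_T,\nabla)$ and $P=(P_0,\mathbf P)$, this is the equation $\operatorname{div}F'(\partial\phi)=0$, where

$$F(P)=\frac{\ell}{\ell+1}\Big(P_0+\tfrac12|\mathbf P|^2\Big)^{1+1/\ell}.$$

The Hessian of $F$ is positive on $\mathcal O=\{P_0+\frac12|\mathbf P|^2>0\}$.

Let $\mathcal S$ denote the smooth functions that are $O(e^{\gamma T})$ together with all their derivatives. The rate $\gamma>0$ is small and will be lowered finitely many times. We call a solution of (5) *admissible* if $\partial\phi\in\mathcal O$ and $\phi-T\in\mathcal S+\mathbb R$.

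We use the following standard facts.

**(E)** Let $\mathcal J$ be a smooth vector field on $\mathbb R^{1+d}$ with bounded, uniformly positive Jacobian. For constant $P$ and smooth boundary values at $T=0$, the equation $\operatorname{div}\mathcal J(P+\partial\psi)=0$ has a unique solution with $\partial\psi\in L^2$. It lies in $\mathcal S+\mathbb R$ and depends smoothly on parameters. The same holds for $\operatorname{div}(\mathsf a\,\partial\psi)=s$, if $s\in\mathcal S$ and the matrix $\mathsf a$ is uniformly positive with entries in $\mathcal S+\mathbb R$. The allowed rates $\gamma$ depend only on the ellipticity constants.

Existence follows from monotonicity, and regularity from the De Giorgi–Nash and Schauder estimates [25]. For the decay, let $y(T)$ be the integral of $|\partial\psi|^2$ below the section $T$. Testing with $\psi$ minus its mean on that section gives $y\le C(y'+e^{2\gamma T})$. Smooth dependence follows from the implicit function theorem in weighted Hölder spaces.

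### 2.1 The one-dimensional case

We show that any smooth positive $g$ of mean one is the final density of an admissible solution. This is essentially contained in Ref. [21]. We give a short derivation because we need smooth dependence on parameters.

Let $X_0(y)$ be the inverse of $x\mapsto\int_0^xg$. Put $\mathsf p(s)=-\frac{\ell}{\ell+1}s^{-\ell-1}$ on an interval containing the values of $1/g$, and continue $\mathsf p$ so that $\mathsf p'$ lies between two positive constants. By (E), the problem

$$X_{TT}+\mathsf p(X_y)_y=0,\qquad X(0,y)=X_0(y)\tag{6}$$

has a solution with $X-y\in\mathcal S+\mathbb R$.

The function $s=X_y$ satisfies $s_{TT}+(\mathsf p'(s)s_y)_y=0$ and tends to $1$ as $T\to-\infty$. By the maximum principle it stays in the range of $1/g$, where $\mathsf p$ was not modified.

Define $\rho$ and $v$ by $\rho\circ X=1/X_y$ and $v\circ X=X_T$. Then

$$\rho_T+(\rho v)_x=0,\qquad v_T+vv_x=(\rho^\ell)_x.$$

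The integral $\int v\,dx$ is constant in $T$, hence zero. The closed form $v\,dx+(\rho^\ell-v^2/2)\,dT$ therefore has a periodic primitive $\phi$. This is an admissible solution with $\rho(0,\cdot)=g$.

For a constant $\bar\rho>0$, the rescaled function $\bar\rho^{\ell/2}\phi(\bar\rho^{\ell/2}T,x)$ solves (5) with final density $\bar\rho g$.

### 2.2 Higher dimensions

For $d\ge2$ the maximum principle just used is not available. We instead add one coordinate at a time, each on a much shorter scale than the previous ones.

Given a compact set $\mathcal K\subset\mathcal O$, there is a smooth $\tilde F$ that equals $F$ near $\mathcal K$ and has a bounded, uniformly positive Hessian. To build it, continue $z\mapsto\frac{\ell}{\ell+1}z^{1+1/\ell}$ below a small positive $z$ with positive first and second derivatives, and set $z=P_0+\frac12|\mathbf P|^2$. The resulting Hessian is positive everywhere. Cut this function off outside a large ball. Then add a large multiple of a convex function that vanishes near $\mathcal K$, is uniformly convex from the cutoff region outwards, and is quadratic at infinity.

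Let $\phi$ be admissible, depend only on $T$ and $x'=(X_1,\dots,X_{j-1})$, and have final density $\bar\rho(x')$. Let $g(x',y)>0$ be smooth with mean one in $y$. For each $x'$, Section 2.1 gives a solution $\bar\rho^\ell s+\Phi(s,x',y)$ in the variables $(s,y)$ with final density $\bar\rho g$. We normalize $\Phi\in\mathcal S$; it is smooth in $x'$. For a large integer $k$, set

$$\phi_k=\phi+k^{-1}\Phi(kT,x',kX_j).\tag{7}$$

The gradient $\partial\phi_k$ stays in a compact set $\mathcal K\subset\mathcal O$ independent of $k$. The final density of $\phi_k$ is $\bar\rho\,g(x',kX_j)+O(1/k)$.

In $\operatorname{div}F'(\partial\phi_k)$, the terms of order $k$ cancel when $\partial\phi(T,x')$ is replaced by $\partial\phi(0,x')$. The other terms cancel when $\Phi=0$. The residual is thus $O((1+k|T|)e^{\gamma kT})$, and can be written as $\partial_TH_k$ with $H_k=O(k^{-1}e^{\gamma kT/2})$.

Let $\phi_k+\psi_k$ be the solution given by (E) for the field $\tilde F'$, with $\psi_k=0$ at $T=0$. Then $\psi_k$ solves a uniformly elliptic linear equation in divergence form with source $-\partial_TH_k$. Hence $\|\partial\psi_k\|_{L^2}=O(k^{-3/2})$. By the local maximum principle ([25], Theorems 8.17 and 8.25), its oscillation on unit balls is at most

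$$C\big(\|\partial\psi_k\|_{L^2}+\|H_k\|_{L^{d+2}}\big)=o(1/k).$$

Now multiply the variables and the functions by $k$. The rescaled $\phi_k+\psi_k$ solves the same equation, has bounded oscillation on unit balls, and has boundary values with bounded derivatives. Its gradient is therefore bounded and Hölder continuous uniformly in $k$, as is that of the rescaled $\phi_k$. The difference of the two functions has oscillation $o(1)$. Interpolation gives $\partial\psi_k\to0$ uniformly.

For large $k$, the gradient of $\phi_k+\psi_k$ thus lies where $\tilde F=F$. This function is admissible, with final density $\bar\rho\,g(x',kX_j)+o(1)$.

Let $R_j$ be the average of $R$ over its last $d-j$ arguments. Start from $R_1$ by Section 2.1. At step $j$, use $g=R_j/R_{j-1}$ with first arguments $k_1X_1,\dots,k_{j-1}X_{j-1}$. The product telescopes, and we obtain an admissible solution $(\rho,\phi^0)$ and some $T_0>0$ with

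$$|\rho(T,X)-R(k_1X_1,\dots,k_dX_d)|<\delta/2\qquad(-3T_0\le T\le0).\tag{8}$$

This solution is fixed from now on.

### 2.3 Large $N$ limit at fixed amplitude

Let $\mu>0$ be small. Put $\beta=2/\binom{2\ell+1}{\ell}$ and $a_\mu=(\beta\mu^2)^{1/2\ell}$. The substitution $u_n(t)=(-1)^na_\mu U_n(2\sqrt d\,t)$ turns (1) into

$$\ddot U_n+\frac1{4d}\sum_{|e|=1}f(U_n+U_{n+e})=0,\qquad f(r)=r+\beta\mu^2r^{2\ell+1}.\tag{9}$$

From here on $t$ is the rescaled time. Let $\lambda=2\pi/N$ and $\epsilon=\lambda/(2\sqrt d)$. We look for $U_n(t)=U(\theta,T,X)$ with

$$T=\epsilon\mu t,\qquad X=\lambda n,\qquad\theta=t+\frac{\mu}{\epsilon}\phi(T,X).\tag{10}$$

We require that $U$ change sign under $\theta\to\theta+\pi$ and have no $\sin\theta$ component. It suffices to solve

$$\mathcal F:=\mathcal D^2U+\frac1{4d}\sum_{|e|=1}f(U+U_e)=0.\tag{11}$$

Here

$$\mathcal D=\Omega\partial_\theta+\epsilon\mu\partial_T,\qquad\Omega=1+\mu^2\phi_T,$$

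$$U_e=U(\theta+\kappa_e,T,X+\lambda e),\qquad\kappa_e=\frac\mu\epsilon\big(\phi(T,X+\lambda e)-\phi(T,X)\big).$$

At $\epsilon=0$, Eq. (11) is an equation in $\theta$ alone, with parameter $P=\partial\phi$ and $\kappa_e=2\sqrt d\,\mu\,e\cdot\mathbf P$. Take $U=A\cos\theta+U^\perp$ even. On the harmonics $j\ge3$ the linear part is close to multiplication by $1-j^2$, so the implicit function theorem gives $U^\perp=O(\mu^2)$. The $\cos\theta$ component is then

$$2\mu^2A\big(A^{2\ell}-P_0-\tfrac12|\mathbf P|^2+O(\mu)\big).$$

It has a simple positive zero. We obtain wave trains $U(\theta;P,\mu)$, smooth up to $\mu=0$ for $P$ in compact subsets of $\mathcal O$. For small $\mu>0$, the linearized equation is invertible once the $\sin\theta$ component is removed from both the unknown and the equation.

That component is governed by a conservation law. Denote the average over $\theta$ by $\langle\cdot\rangle$, and put $\Gamma_j=\langle f(U+U_{e_j})U_\theta\rangle$. Total $\theta$-derivatives average to zero, so $\langle\mathcal FU_\theta\rangle=\epsilon\mu\mathcal H$, where

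$$\mathcal H=\partial_T\langle U_\theta\mathcal DU\rangle+\sum_j\frac{\Gamma_j(X)-\Gamma_j(X-\lambda e_j)}{4d\epsilon\mu}.\tag{12}$$

At $\epsilon=0$, on the wave trains, $2\mathcal H=\operatorname{div}\mathcal J(\partial\phi;\mu)$ with

$$\mathcal J=\big(2\Omega\langle U_\theta^2\rangle,\ \Gamma_j/(\sqrt d\,\mu)\big).$$

Since $\Gamma_j=\frac12A^2\sin\kappa_{e_j}+O(\mu^2)$, this field is smooth up to $\mu=0$, where it equals $(A^2,A^2\mathbf P)=F'(P)$.

Apply (E) to $\tilde F'$ plus a cutoff multiple of $\mathcal J(\cdot;\mu)-F'$, with $P=(1,0)$ and the boundary values of $\phi^0$. For small $\mu$ we get a solution of $\operatorname{div}\mathcal J(\partial\phi;\mu)=0$ that is smooth in $\mu$ and reduces to $\phi^0$ at $\mu=0$.

We now fix $\mu>0$ and add corrections $\epsilon^j(U_j,\phi_j)$, one order at a time. Equation (11) without its $\sin\theta$ component gives $U_j=\partial_PU\cdot\partial\phi_j$ plus known terms. The equation $\mathcal H=0$ then becomes

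$$\operatorname{div}(\partial_P\mathcal J\,\partial\phi_j)=\text{known terms}.$$

The known terms lie in $\mathcal S$, because the uniform state solves (11) for every $\epsilon$. So (E) gives $\phi_j$. We subtract constants to make $\phi-T$ lie in $\mathcal S$, and sum the series by Borel's lemma, smoothly in $\mu$.

Call a quantity *negligible* if it is $O(N^{-M})$ for every $M$ at fixed $\mu$. The identity $\langle\mathcal FU_\theta\rangle=\epsilon\mu\mathcal H$ shows that the $\sin\theta$ component of $\mathcal F$ is negligible too. Thus (10) defines an approximate solution $U^{\rm app}$ of (9), whose residual is negligible with all its derivatives. For large $N$,

$$U=\sqrt\rho\cos\theta+O(\mu),\qquad\Omega=1+O(\mu^2),\qquad\kappa_e=O(\mu).\tag{13}$$

Differentiating (11) in $\theta$ shows that $\zeta=U_\theta$ solves the linearized lattice equation up to a negligible error. Its first harmonic is exactly $-A\sin\theta$, with $A=A(T,X)$ close to $\sqrt\rho$.

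## 3 Emergence of Localization

The error of $U^{\rm app}$ cannot be controlled through the initial value problem, which amplifies it exponentially. We therefore solve the linearized equation without prescribing initial data. The only obstruction comes from approximate solutions of that equation which vanish near both ends of the time interval. We show that a tiny change of $\mu$ removes them.

### 3.1 The linearized lattice

Let $I$ be the time interval from $t=-N\log^2N$ to the time at which $T=-T_0$. It is kept fixed when $\mu$ is varied slightly. Define

$$(Lw)_n=\ddot w_n+\frac1{4d}\sum_{|e|=1}f'(U^{\rm app}_n+U^{\rm app}_{n+e})(w_n+w_{n+e}),\qquad B(w,z)=-\int\sum_nz\,Lw\,dt.\tag{14}$$

The form $B$ is symmetric. Put $B_*=\mu\,\partial B/\partial\mu$. We write $\|\cdot\|$ for the $L^2$ norm in time and space, and $H^k$ refers to time derivatives. With $D_j^0w=w_n+w_{n+e_j}$, the energy norm is

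$$\|w\|_E^2=\|\dot w\|^2+\frac1{4d}\sum_j\|D^0_jw\|^2.$$

A *quasimode* is a function $w\in C_c^\infty(I)$ with $\|Lw\|_{H^5}\le N^{-10}\|w\|_E$. Our aim in Sections 3.1–3.3 is to prove that, for small $\mu$ and then large $N$, every quasimode satisfies

$$B_*(w,w)\le-c\mu^2\|w\|_E^2.\tag{15}$$

In these sections $c$ and $C$ do not depend on $\mu$ or $N$. Terms that are $O(\epsilon)$ at fixed $\mu$ are smaller than $\mu^3$ for large $N$, and are absorbed accordingly.

We use the phase as the time variable at each site, writing $w_n(t)=W_n(\theta_n(t))$. A prime now denotes $d/d\theta$. For the bond in direction $j$, set $\kappa_j=\kappa_{e_j}$, $W^+=W_{n+e_j}(\theta+\kappa_j)$ and $D_jW=W+W^+$. Then

$$B(W,Z)=\int\sum_n\Big[\Omega W'Z'-\sum_jK_j\,D_jW\,D_jZ\Big]d\theta,\qquad K_j=\frac{f'(U+U_{e_j})}{4d\,\Omega}.\tag{16}$$

The slow time is now $\tau=\epsilon\mu\theta=T+\mu^2\phi$. The coefficients $\Omega$ and $\kappa_j$ are smooth functions of $(\tau,X,\mu,\epsilon)$, and $K_j$ depends in addition $\pi$-periodically on $\theta$. Their $\tau$-derivatives decay exponentially as $\tau\to-\infty$. We continue them smoothly beyond $T=0$; the choice affects only negligible terms below.

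The energy norms of $w$ and $W$ are uniformly equivalent, and we normalize $\|W\|_E=1$. The equation for $w$ bounds the energy norms of the first five derivatives of $W$ by $C$. Poincaré's inequality gives $\|W\|\le CN\log^2N$. Moreover $|B(W,Z)|\le CN^{-10}\|Z\|$ for every $Z$.

Expanding the coefficients at fixed $(\theta,\tau,X)$ gives

$$B=B_0+\mu B_1+\mu^2B_2+O(\mu^3).\tag{17}$$

Differentiating a delay $\kappa_j$ produces extra $\theta$-derivatives, which we always move to the first argument by integration by parts. Each form obtained in this way is bounded by $C\|Z\|_E$ whenever its first argument is a bounded Fourier multiplier applied to $W$.

Let $\nu$ and $Q\in[-\pi,\pi]^d$ be the Fourier variables dual to $\theta$ and $n$, so that $Q=0$ is the zone boundary. Put

$$\xi^2=\frac1d\sum_j\sin^2\frac{Q_j}2,\qquad h^2=\nu^2+1-\xi^2,\qquad\sigma=\nu^2-1+\xi^2.$$

Then $\|W\|_E=\|h\hat W\|$, and $B_0$ has symbol $\sigma$. The quantity

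$$m=\|\xi h\hat W\|$$

is comparable to $\sum_j\|\nabla_jW\|_E$, where $\nabla_jW=W_{n+e_j}-W_n$.

With $v_j=2\sqrt d\,\partial_j\phi^0$, the first-order form is

$$B_1(W,Z)=-\frac1{4d}\int\sum_{n,j}v_j\big(W'_{n+e_j}D_j^0Z+Z'_{n+e_j}D_j^0W\big).$$

Substitute $2W_{n+e_j}=D_j^0W+\nabla_jW$, and likewise for $Z$. The total derivative $(D_j^0W\,D_j^0Z)'$ contributes $O(\epsilon)\|Z\|_E$. In the other terms, summation by parts puts $\nabla_j$ on $W$. Hence

$$|B_1(W,Z)|\le C(m+\mu^2)\|Z\|_E.\tag{18}$$

Take $\hat Z=\sigma h^{-2}\hat W$. Then $\|Z\|\le\|W\|$ and $B_0(W,Z)=\|Z\|_E^2$, so (17) and (18) give

$$\|\sigma h^{-1}\hat W\|\le C(\mu m+\mu^2).\tag{19}$$

The multiplier $\varpi(\nu)=\min(1,|\nu^2-1|)$ is at most $C(|\sigma|h^{-2}+\xi^2)$. Therefore

$$\|\varpi W\|_E\le C(m+\mu^2).\tag{20}$$

We need one explicit average. Freeze $(\tau,X)$, and insert $W=Z=p\cos\theta+q\sin\theta$, with $p$ and $q$ constant, into the integrand of (16). Its $\theta$-average is

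$$\tfrac12(p^2+q^2)\Big[\Omega-\frac1{d\,\Omega}\sum_j\cos^2\frac{\kappa_j}2\Big]-\mu^2\langle f_2W^2\rangle+O(\mu^3),$$

where $f_2=(2\ell+1)\beta(2\sqrt\rho\cos\theta)^{2\ell}$. By (5), the bracket is $2\mu^2\rho^\ell+O(\mu^3)$. Also

$$\langle f_2\cos^2\theta\rangle=(2\ell+1)\rho^\ell,\qquad\langle f_2\sin^2\theta\rangle=\rho^\ell,\qquad\langle f_2\sin\theta\cos\theta\rangle=0.$$

The average therefore equals

$$-2\ell\mu^2\rho^\ell p^2+O(\mu^3)(p^2+q^2).\tag{21}$$

### 3.2 Long modulations carry no quasimodes

We prove that $m\ge c\mu$. The difficulty is that $B$ almost vanishes on slow changes of the phase, so these must be separated exactly.

We repeatedly use the following consequence of integration by parts. Multiplication by a smooth function of $(\tau,X)$ enlarges a Fourier support by an arbitrarily small fixed amount, up to negligible terms.

Let $\Pi$ be a smooth even cutoff in $\nu$, equal to $1$ for $|\nu|\le\frac14$ and to $0$ for $|\nu|\ge\frac12$. Set

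$$q=-2A^{-1}\Pi(W\sin\theta),\qquad Y=W-q\zeta,\qquad\mathbf w=(q,Y).$$

Then $\|q\|_{H^5}\le C$. At frequencies within $\frac18$ of $\pm1$, the $\sin\theta$ component of $Y$ is negligible.

For any functions $Y,g,\zeta$, direct expansion of (16) gives

$$B(Y,g\zeta)-B(gY,\zeta)=\int\sum_n\Big[\Omega g'(Y'\zeta-Y\zeta')-\sum_jK_j(g^+-g)(Y\zeta^+-Y^+\zeta)\Big].\tag{22}$$

When $Y$ is replaced by $q\zeta$, the integrand becomes

$$\Omega\zeta^2q'g'+\sum_jK_j\zeta\zeta^+(q^+-q)(g^+-g).$$

For our $\zeta$, the term $B(\cdot,\zeta)$ is negligible. Thus $B(q\zeta+Y,g\zeta+Z)$ equals, up to negligible terms, a symmetric form $\mathbf B(\mathbf w,\mathbf z)$ with $\mathbf z=(g,Z)$. This form is bounded in the seminorm

$$|\mathbf w|^2=\|q'\|^2+\sum_j\|\nabla_jq\|^2+\|Y\|_{H^1}^2.$$

For $k=(k_0,k')\in\mathbb Z\times\mathbb Z^d$, let $\mathsf T_k$ translate $(\theta,n)$ by $(\pi k_0,k')$ and multiply the second component by $(-1)^{k_0}$. These translations preserve $\mathbf B$, except that they displace the slow variables of its coefficients by $O(\epsilon|k|)$.

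Let $\eta=c_1\mu$, with $c_1$ small. Let $\chi(\nu,Q)=\sum_kc_ke^{i(\pi k_0\nu+k'\cdot Q)}$ be smooth, with real $c_k$, and supported in $|\nu|,|Q|\le\eta$ modulo its periods. Define $\chi\mathbf w=\sum_kc_k\mathsf T_k\mathbf w$. Up to negligible terms,

$$\chi\mathbf w=(q_0,\ p\cos\theta+Y^\perp),$$

where $q_0$ and $p$ have Fourier support in $|\nu|,|Q|\le\eta$, and $Y^\perp$ has Fourier support in $|\nu|\ge2$.

We test with $\mathbf z=(q_0,Y^\perp-p\cos\theta)$, a version of the Lasry–Lions monotonicity argument [20]. Put $\mathbf w_1=(q_0,Y^\perp)$. By symmetry the cross terms cancel, and

$$\mathbf B(\chi\mathbf w,\mathbf z)=\mathbf B(\mathbf w_1,\mathbf w_1)-B(p\cos\theta,p\cos\theta).$$

In the first term, replace $\zeta$ by $-A\sin\theta$, $\Omega$ by $1$, $K_j$ by $1/(4d)$ and $\kappa_j$ by $0$. This costs $O(\mu)|\mathbf w_1|^2$. Separation of frequencies removes the oscillating and mixed terms, and leaves

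$$\int\sum_n\frac{A^2}2\Big(q_0'^2+\frac1{4d}\sum_j(\nabla_jq_0)^2\Big)+B_0(Y^\perp,Y^\perp)\ge c|\mathbf w_1|^2.$$

For the second term, use (22) with $\cos\theta$ in place of $\zeta$:

$$B(p\cos\theta,p\cos\theta)=B(p^2\cos\theta,\cos\theta)+O(\eta^2)\|p\|^2.$$

The first term on the right integrates $p^2$ against a coefficient that is $\pi$-periodic in $\theta$. Only its mean contributes, and by (21) that mean is $-2\ell\mu^2\rho^\ell+O(\mu^3)$. Fixing $c_1$ small, we obtain, up to a negligible term,

$$\mathbf B(\chi\mathbf w,\mathbf z)\ge c\mu^2|\chi\mathbf w|^2,\qquad|\mathbf z|\le C|\chi\mathbf w|.\tag{23}$$

Next we bound the same quantity from above. The quasimode property gives $\mathbf B(\mathbf w,\mathsf T_{-k}\mathbf z)=O(N^{-10})$ for $|k|\le\sqrt N$, and the weights $c_k$ of larger $k$ are negligible. This expression equals $\mathbf B(\mathsf T_k\mathbf w,\mathbf z)$ with displaced coefficients. Expand in the displacement to second order, with a third-order remainder, multiply by $c_k$, and sum.

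The factors $k_ic_k$ and $k_ik_jc_k$ define operators $\chi_i$ and $\chi_{ij}$ with the same Fourier support as $\chi$. They remove the frequencies near zero from $Y$, so they map $\mathbf w$ and its first three derivatives to pairs of bounded seminorm. In the remainder, $\mathbf w$ and these derivatives have seminorm $O(N\log^2N)$. Together with (23), this yields

$$|\chi\mathbf w|\le C_\mu\Big(\epsilon\sum_i|\chi_i\mathbf w|+\epsilon^2\log^2N\Big).\tag{24}$$

The same inequality applies to each $\chi_i$ and gives $|\chi_i\mathbf w|\le C_\mu\epsilon$. Hence $|\chi\mathbf w|\le C_\mu\epsilon^2\log^2N$.

Up to negligible tails, $q_0$ is supported in a time interval of length $O(N\log^2N)$. Poincaré's inequality then gives $\|q_0\|\le C_\mu\epsilon\log^4N$. Let $\chi$ act on $W$ as it does on $Y$. Since $\chi(q\zeta)=q_0\zeta+O(\epsilon)$ in $H^1$, we conclude that $\|\chi W\|_E\to0$ as $N\to\infty$.

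Choose $0\le\chi\le1$, with $\chi=1$ for $|\nu|,|Q|\le\eta/2$. On the Fourier support of $(1-\chi)W$, either $\xi\ge c\eta$ or $|\sigma|\ge c\eta h^2$. By (19),

$$1\le o(1)+C\eta^{-1}(m+\mu m+\mu^2).$$

For small $\mu$ this proves

$$m\ge c\mu.\tag{25}$$

### 3.3 Monotonicity in the amplitude

We now prove (15). Write $\simeq$ for equality up to $O(\mu m^2)$. By (25), this tolerance includes errors of order $\mu^2m$ and $\mu^3$.

Holding $W$ fixed instead of $w$ changes the derivative $B_*(w,w)$ by $2B(W,Z)$, where $Z=\pm\mu(\partial_\mu\theta)W'$. This change is $O(N^{-8})$. Since $\tau=\epsilon\mu\theta$, we get

$$B_*(w,w)\simeq B_{[\mu]}(W,W)+B_{[\tau]}(W,W).$$

The two forms on the right are obtained by applying $\mu\partial_\mu$ at fixed $\tau$, and $\tau\partial_\tau$, to the coefficients and delays in (16). From (17),

$$B_{[\mu]}=\mu B_1+2\mu^2B_2+O(\mu^3),\qquad B_{[\tau]}=\mu\tilde B_1+O(\mu^2).$$

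The form $\tilde B_1$ is $B_1$ with $\tau\partial_\tau v_j$ in place of $v_j$, and it also satisfies (18).

To cancel $B_{[\tau]}$ we use a dilation of time, taken in steps of half a period so that it commutes with the fast oscillations. Define

$$SW=-W(\theta+\pi),\qquad G=\frac{S-S^{-1}}{2\pi},\qquad\Lambda(\nu)=\frac{2\nu\sin\pi\nu}{\pi(1-\nu^2)}.$$

The symbols $1-S$ and $1-\Lambda$ are $O(\varpi)$, and $G$ has symbol $-i\sin(\pi\nu)/\pi$. By (20) and (25),

$$\|(1-S)W\|_E+\|(1-\Lambda)W\|_E+\|GW\|_{H^1}\le Cm.\tag{26}$$

Let $b_\tau$ denote the integrand of (16), with its slow time displayed. The product rule gives

$$2B(W,\theta GW)=2\int\sum_n\theta\,b_\tau(W,GW)+2\int\sum_n\Big[\Omega W'GW-\sum_jK_j\kappa_j\,D_jW\,(GW)^+\Big].$$

In the part of the first integral that contains $S^{-1}$, shift $\theta$ by $\pi$. The first term becomes

$$\frac1\pi\int\sum_n\big[\theta b_\tau-(\theta+\pi)b_{\tau+\pi\epsilon\mu}\big](W,SW)=-B(W,SW)-B_{[\tau]}(W,SW)+O(\epsilon).$$

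Both $B(W,\theta GW)$ and $B(W,SW)$ are $O(N^{-8})$. Therefore

$$B_*(w,w)\simeq B_{[\mu]}(W,W)+B_{[\tau]}(W,W-SW)+2\int\sum_n\Big[\Omega W'GW-\sum_jK_j\kappa_j\,D_jW\,(GW)^+\Big].$$

By (18) and (26), the $B_{[\tau]}$ term is $\simeq0$, and $\Omega$ may be replaced by $1$. Within the same tolerance, each delay term is a constant times

$$\mu\int\sum_nv_j\,D_j^0W\;G(D_j^0W+\nabla_jW).$$

The first part is $O(\epsilon)$ because $G$ is antisymmetric. The second is $O(\mu m^2)$ after summation by parts. We are left with

$$B_*(w,w)\simeq\mu B_1(W,W)+2\mu^2B_2(W,W)+2\int\sum_nW'GW.\tag{27}$$

The last term has symbol $(\nu^2-1)\Lambda=(\sigma-\xi^2)\Lambda$. On the other hand, (17), (18) and (26) give

$$0\simeq B(W,\Lambda W)\simeq B_0(W,\Lambda W)+\mu B_1(W,W)+\mu^2B_2(W,W).$$

Subtracting this from (27), we obtain

$$B_*(w,w)\simeq\mu^2B_2(W,W)-\int\sum_Q\xi^2\Lambda|\hat W|^2\,d\nu.\tag{28}$$

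To estimate $B_2$, cut $W$ off smoothly to $\big||\nu|-1\big|\le\frac12$. By (20), this changes $B_2(W,W)$ by $O(m)$. The truncated function has the form $p\cos\theta+q\sin\theta$, where $p,q$ are bounded in $L^2$ and have frequencies $|\nu|\le\frac12$. Their derivatives and spatial differences are $O(m)$. Dropping these leaves a quadratic expression in $p,q$ with $\pi$-periodic coefficients. Its oscillating part is negligible, and its mean is $-2\ell\rho^\ell p^2\le0$ by (21). Hence $B_2(W,W)\le Cm$.

For the last term of (28) we use the pointwise bound

$$\Lambda\ge ch^2-C\sigma^2h^{-2}.$$

If $|\nu|\le\frac32$, it follows from $\Lambda=2\nu^2\prod_{j\ge2}(1-\nu^2/j^2)\ge c\nu^2$ and from $h^2=2\nu^2-\sigma$, which implies $h^2\le4\nu^2+\sigma^2h^{-2}$. If $|\nu|\ge\frac32$, then $\Lambda$ is bounded and $\sigma\ge ch^2$.

With (19), the integral in (28) is thus at least $cm^2-C\mu^2m^2$. Altogether $B_*(w,w)\le-cm^2+C\mu m^2$. For small $\mu$, this and (25) prove (15).

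### 3.4 From approximate to exact solutions

From now on $\mu$ is fixed and constants may depend on it. Fix $r\ge2d+20$, and set

$$J=2N^{d+3},\qquad\mu_j=\mu+jN^{-r}\quad(1\le j\le J).$$

We claim that, for large $N$, at least one of these values $\mu'$ satisfies

$$\|w\|_E\le N^{2r}\|L^{\mu'}w\|_{H^5}\qquad\text{for all }w\in C_c^\infty(I).\tag{29}$$

Suppose not, and choose for each $j$ a function $w_j$ violating (29) at $\mu_j$, with $\|w_j\|_E=1$. Each $\mu$-derivative of the coefficients of $L$ costs at most a factor $N^2$. So every $w_j$ is a quasimode at $\mu$, and (15) applies to it.

For $j\ne k$, both $B^{\mu_j}(w_j,w_k)$ and $B^{\mu_k}(w_j,w_k)$ are $O(N^{2-2r})$. Subtracting them and using Taylor's formula gives

$$|B_*(w_j,w_k)|\le C(N^{2-r}+JN^{4-r})=o(1/J).$$

The matrix $-B_*(w_j,w_k)$ is therefore diagonally dominant. For $w=\sum_jx_jw_j$,

$$c|x|^2\le-B_*(w,w)\le N^2\|w\|_E^2.\tag{30}$$

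Let $\mathsf P$ project onto the first $N^3$ sine modes of $I$ at every site. Its rank is $J/2$. Since $\|\ddot w_j\|\le C$, we have $\|(1-\mathsf P)w_j\|_E\le CN^{-2}\log^2N$.

The kernel of $x\mapsto\mathsf P\sum_jx_jw_j$ has dimension at least $J/2$. Summing (30) over an orthonormal basis of this kernel gives

$$cJ/2\le N^2\sum_j\|(1-\mathsf P)w_j\|_E^2\le CJN^{-2}\log^4N.$$

This is false for large $N$, which proves (29).

We now work at $\mu'$. For $s\in L^2(I)$, Poincaré's inequality and (29) show that the functional $Lw\mapsto\int\sum_nsw$ is bounded in the $H^5$ norm. Extend it to $H_0^5(I)$ by orthogonal projection. This gives $z\in H^{-5}(I)$, linear in $s$, with $Lz=s$.

The equation expresses $\ddot z$ in terms of $s$ and $z$, through coefficients with bounded derivatives. Gaining two derivatives at a time, we obtain a right inverse $\mathcal R$ of $L$ with

$$\|\mathcal Rs\|_{H^2(I)}\le N^{C}\|s\|,$$

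where $C$ depends on $r$.

Insert $U=U^{\rm app}+\mathcal Rs$ into (9). The equation becomes $s=-\mathrm{Res}-\mathcal N(\mathcal Rs)$, where $\mathrm{Res}$ is negligible and $\mathcal N$ is at least quadratic. Since $H^2(I)$ controls the supremum norm, this is a contraction on the ball $\|s\|\le2\|\mathrm{Res}\|$. Hence **(9) has an exact solution on $I$ that differs negligibly from $U^{\rm app}$ in position and velocity.**

### 3.5 Energy localization

As $T\to-\infty$, the approximate solution approaches the uniform wave train $U_\infty((1+\mu^2)t)$, with error $O(Ne^{\gamma T})$. This wave train is the zone-boundary mode of amplitude $a(\mu)=a_\mu U_\infty(0)$. The function $a(\mu)$ is continuous, tends to zero with $\mu$, and is smooth for $\mu>0$. So every small $a$ equals $a(\mu)$ for some small $\mu$.

Given $M$, choose $r$ so large that $|a(\mu')-a|\le N^{-M-1}$. Start the exact solution at a time $t_0$ with $(1+\mu'^2)t_0\in2\pi\mathbb Z$ and $T$ close to $-(M+2)\gamma^{-1}\log N$. Since $U_\infty$ is even, its velocity vanishes there, and (3) follows.

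Substituting (13) into (2) gives

$$E_n=2d\,a_\mu^2\big(\rho(T,X)+O(\mu)\big),\qquad\bar E=2d\,a_\mu^2\big(1+O(\mu)\big).$$

For small $\mu$, Eq. (8) then implies (4) while $-2T_0\le T\le-T_0-o(1)$. This stage begins a time $O(N\log N)$ after $t_0$ and lasts at least $cN$. The theorem is proved. ∎

To obtain localization, fix $0<\alpha<1$. Take $R$ supported in a cube of relative volume $\alpha/2$, and take $\delta=\alpha/2$. By (4), a fraction at least $1-\alpha$ of the total energy then sits on a fraction at most $\alpha$ of the sites. These sites form one interval if $d=1$, and a fixed periodic array of boxes if $d\ge2$. By the Cauchy–Schwarz inequality, the participation ratio used in Refs. [3,8] satisfies

$$C_0=N^d\,\frac{\sum_nE_n^2}{\big(\sum_nE_n\big)^2}\ge\frac{(1-\alpha)^2}{\alpha}.\tag{31}$$

It thus grows from about $1$ to above any prescribed bound, at fixed energy per site and for all large even $N$.

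## 4 Conclusions

The linear analysis of Ref. [3] determines when the zone-boundary mode becomes unstable. We have shown that, at fixed small energy density and on large lattices, the instability can lead to every energy profile. This holds for every power $\ell$, and in every dimension up to the repetition factors $k_j$. No power-law accuracy in the initial state suffices to predict the macroscopic energy distribution at times of order $N\log N$.

The result has definite limits. The bound $a_0$ depends on the profile and on $\delta$, and for $d\ge2$ the repetition factors may be large. The perturbations are specially chosen, so the theorem says nothing about typical ones. The localized regions are macroscopic, unlike the chaotic breathers of a few sites seen in simulations. The formation of those breathers and the final approach to equipartition are not addressed here.
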